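\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title[Bounded Geometry for Arbitrary Post-Singular Sets]{Bounded Geometry and Characterization of Holomorphic Maps with Arbitrary Post-Singular Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study topological maps modeled on rational, entire and meromorphic functions, with no restriction on the degree, the singular set or the post-singular set. When the post-singular set is infinite, Thurston's iteration scheme acts on an infinite dimensional space, and it need neither contract strictly nor converge. Our main result is that such a map is combinatorially equivalent to a holomorphic map if and only if it has {\em bounded geometry}: along some orbit of the scheme, every curve keeps a fixed fraction of its extremal length. Equivalently, the pullback map has a fixed point as soon as it has a bounded orbit. If there are finitely many singular values, asymptotic bounds for each curve separately are enough. We also obtain a straightening theorem for maps whose iterates are uniformly quasiregular only in the mean.
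\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Thurston's theorem decides which post-critically finite branched coverings of the sphere are combinatorially equivalent to rational maps~\cite{DH}. One pulls a complex structure back repeatedly and looks for a fixed point in a Teichm\"uller space. In the framework of Jiang~\cite{Ji} the argument has two steps. The first shows that a fixed point exists exactly when the iteration has bounded geometry. The second translates bounded geometry into the absence of an obstruction.

Chen, Jiang and Keen~\cite{CJK} carried out the first step for certain post-singularly finite maps modeled on $\alpha z^pe^{\lambda z}$, and for those modeled on meromorphic functions with two asymptotic values. A characterization by Levy cycles was obtained by Hubbard, Schleicher and Shishikura~\cite{HSS} for exponential maps, by Prochorov~\cite{Pr} for a class of maps with four post-singular values, and recently by van Strien~\cite{vS} for all post-singularly finite entire maps.

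Most holomorphic maps, however, have infinite post-singular sets, and Milnor~\cite{Mi} asked what becomes of Thurston's scheme without finiteness. The known characterizations prescribe how the post-singular set accumulates: at attracting cycles~\cite{CT1,ZJ}, at parabolic cycles~\cite{CT2}, on the boundaries of rotation domains~\cite{Z,W}, or at infinity~\cite{B1,B2}. Each produces the holomorphic map by a contraction, deformation or surgery argument suited to its own case.

In this paper we carry out the first step for all maps at once. The degree may be infinite, the singular set may be uncountable, and the post-singular set may be a Cantor set, a continuum, a set of positive area or the whole sphere.

More precisely, let $f$ be a topological map modeled on a rational, entire or meromorphic function. Let $P$ be a {\em marked set}, that is, the post-singular set or any larger closed forward invariant set. Starting from a homeomorphism $\phi_0$ of the sphere, called a {\em marking}, the scheme produces markings $\phi_n$ such that $\phi_n\circ f\circ\phi_{n+1}^{-1}$ is holomorphic. For a finite set $A\subset P$ and a non-peripheral simple closed curve $\gamma$ in $\hC\setminus A$, let $\lambda_\phi(A,\gamma)$ be the extremal length of the class of $\phi(\gamma)$ in $\hC\setminus\phi(A)$. We say that $f$ has {\em bounded geometry} if there are a marking $\phi_0$ and a constant $a>0$ such that all the $\phi_n$ are defined and
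\begin{equation}\label{bg}
\lambda_{\phi_n}(A,\gamma)\geq a\,\lambda_{\phi_0}(A,\gamma)\qquad\text{for all $n$, $A$ and $\gamma$.}
\end{equation}
Full definitions are given in \S\S\ref{sec:maps}--\ref{sec:bg}. Our main theorem is

\medskip
\begin{theorem}\label{main1}
A topological meromorphic map $f$ with an arbitrary marked set $P$ is combinatorially equivalent to a rational, entire or meromorphic function if and only if it has bounded geometry. If (\ref{bg}) holds, there is a realization whose marking lies within Teichm\"uller distance $R(a)$ of $\phi_0$, where $R(a)$ depends on neither $f$ nor $P$. Two realizations whose markings are at finite distance are quasiconformally conjugate.
\end{theorem}

For example, a quasiregular self-map of the sphere or of the plane is combinatorially equivalent to a holomorphic map as soon as each iterate can be made $K$-quasiregular, with one constant $K$, by an isotopy rel $P$. The isotopies for different iterates need not be related in any way.

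A priori bounds in dynamics often hold only from some time on, and that time depends on the scale. When there are finitely many singular values this is enough, and the iteration may start infinitely far from any realization.

\medskip
\begin{theorem}\label{main2}
Suppose $f$ has finitely many singular values, and let $P$ be any marked set. Then $f$ is combinatorially equivalent to a holomorphic map if and only if there are markings $\phi_0,\phi_*$ and a constant $C\geq1$ such that all the $\phi_n$ are defined and
$$
\limsup_{n\to\infty}\lambda_{\phi_n}(A,\gamma)\leq C\lambda_{\phi_*}(A,\gamma)\qquad\text{for each $A$ and $\gamma$.}
$$
\end{theorem}

The third result gives a sufficient condition that can be read from $f$ without running the iteration. It extends the straightening principles of Sullivan~\cite{Su} and Shishikura~\cite{Sh}, with combinatorial equivalence in place of conjugacy.

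\medskip
\begin{theorem}\label{main3}
Let $f$ be quasiregular with marked set $P$. Let $K_n(z)$ be the dilatation of $f^n$ at $z$, and let $\delta(z)$ be the Euclidean distance from $z$ to $P\cap\C$. Suppose there is an $M$ such that, for every $n$, we have $K_n\leq M$ almost everywhere on $P$, and the average of $K_n$ over each disk $D(z,\delta(z)/3)$, $z\notin P$, is at most $M$. Then $f$ is combinatorially equivalent to a holomorphic map by quasiconformal markings.
\end{theorem}

The content of Theorem~\ref{main1} lies in infinite marked sets. If $P$ is finite, (\ref{bg}) says that an orbit is bounded in a finite dimensional Teichm\"uller space. This asks more than the definition in~\cite{CJK}, which involves only the positions of the marked points. For infinite $P$ the positions do not suffice (Example~\ref{twist}). Moreover, a bounded orbit need not converge, or even accumulate at a fixed point (Example~\ref{rot}). So the fixed point has to be found in some other way.

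Our proof has two parts. First, we take a limit of the conjugates $\phi_n\circ f\circ\phi_n^{-1}$ considered by Milnor. The limit is in general not holomorphic. It is, however, still equivalent to $f$, and it has bounded geometry relative to a {\em completely invariant} set. Second, we solve the problem for completely invariant sets. On the set itself we take centers of conformal structures, following Sullivan~\cite{Su} and Tukia~\cite{Tu}. On the complement the map is a covering. The lifts of its iterates to universal covers then generate uniformly quasisymmetric groups, and these are straightened by the theorem of Hinkkanen and Markovic~\cite{Hi,Ma}. The theorems of Sullivan and Hinkkanen--Markovic were combined in a similar way by Ha\"issinsky~\cite{Ha}, for hyperbolic groups with planar boundaries. When $P=\hC$, the existence statement in Theorem~\ref{main1} is Sullivan's straightening theorem.

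\medskip
We do not carry out the second step, and our criterion is geometric rather than combinatorial. That step cannot keep its classical form in this generality. Cui and Jiang~\cite{CJ} showed that the absence of Thurston obstructions is insufficient even when $P$ has finitely many accumulation points.

\medskip
The paper is arranged as follows. We define our maps in \S\ref{sec:maps}, and in \S\ref{sec:equiv} we define combinatorial equivalence and collect facts about isotopies rel closed sets. The Teichm\"uller space $T_f$ and the induced map $\sigma_f$ are introduced in \S\ref{sec:teich} and \S\ref{sec:sigma}. In \S\ref{sec:bg} we discuss bounded geometry, and in \S\ref{sec:nec} we show that it is necessary. In \S\ref{sec:suff} we prove sufficiency for completely invariant marked sets, and in \S\ref{sec:comp} we reduce the general case to this one. Uniqueness is proved in \S\ref{sec:uniq}. In \S\ref{sec:last} we deduce Theorems~\ref{main2} and~\ref{main3}.

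\section{Topological Meromorphic Maps}
\label{sec:maps}

We write $\hC$ for the Riemann sphere and $\D$ for the unit disk. The letter $X$ stands for either $\hC$ or $\C$, and $E=\hC\setminus X$. All homeomorphisms preserve orientation, and composition is written as juxtaposition.

\begin{definition}
A {\em topological meromorphic map} is a continuous map $f:X\to\hC$ which, near each point of $X$, has the form $z\mapsto z^d$, $d\geq1$, in suitable oriented topological charts. Its {\em singular set} $S_f$ consists of the points of $\hC$ that have no evenly covered neighborhood.
\end{definition}

The map $f$ is open, the set $S_f$ is closed, and $f$ is a covering over $\hC\setminus S_f$. This class contains all branched coverings of the sphere and all the maps of~\cite{CJK}. We call $f$ {\em $K$-quasiregular} if $f=gh$, where $g:X\to\hC$ is holomorphic and $h$ is a $K$-quasiconformal homeomorphism of $X$.

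\begin{definition}
A {\em marked set} for $f$ is a closed set $P\supset S_f\cup\{0,1,\infty\}$ such that $f(P\cap X)\subset P$.
\end{definition}

The {\em post-singular set} $P_f$ is the smallest closed forward invariant set containing $S_f\cup E$. Apart from the trivial cases where it has fewer than three points, $P_f$ is a marked set after a M\"obius change of coordinate preserving $X$.

For a closed set $B$ we define closed sets
$$
Q_0(f,B)=B,\qquad Q_{j+1}(f,B)=f^{-1}(Q_j(f,B))\cup E.
$$
If $P$ is a marked set, the $Q_j(f,P)$ form an increasing sequence of marked sets. We denote the closure of their union by $Q(f,P)$. A marked set $Q$ is {\em completely invariant} if $f^{-1}(Q)\cup E=Q$.

\begin{lemma}\label{complete}
$Q(f,P)$ is a completely invariant marked set.
\end{lemma}

\begin{proof}
It is forward invariant because $f$ is continuous. It is backward invariant because $f$ is open, so that $f^{-1}(\overline B)\subset\overline{f^{-1}(B)}$ for every set $B$.
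\end{proof}

\section{Combinatorial Equivalence}
\label{sec:equiv}

A {\em marking} is a homeomorphism of $\hC$ fixing $0,1,\infty$. For each $K$, the $K$-quasiconformal markings form a compact set in the uniform topology. A homeomorphism of $\hC$ is {\em trivial rel $B$} if it is joined to the identity by an isotopy that fixes every point of the closed set $B$. Such homeomorphisms form a group. We write $\phi\sim_B\psi$ if $\phi^{-1}\psi$ is trivial rel $B$.

\begin{definition}
Let $f$ have marked set $P$. Then $f$ is {\em combinatorially equivalent} to a holomorphic map $g:X\to\hC$ if there are markings $\phi\sim_P\psi$ with $\phi f=g\psi$. We call $g$ a {\em realization} of $f$, with marking $\phi$.
\end{definition}

We use two known results on isotopies rel an arbitrary closed set.

\begin{known}[B\'eguin--Crovisier--Le Roux {\cite[Theorem 1]{BCL}}]\label{BCL}
Let $t$ be a homeomorphism of $\hC$, let $B$ be closed and let $B'$ be dense in $B$. If $t$ is trivial rel every finite subset of $B'$, then $t$ is trivial rel $B$.
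\end{known}

\begin{lemma}\label{closure}
Suppose $t_n$ is trivial rel $B_n$ and $t_n$ converges uniformly to a homeomorphism $t$. Let $B$ be a closed set such that each point of a dense subset $B'$ of $B$ is the limit of a sequence $b_n\in B_n$. Then $t$ is trivial rel $B$.
\end{lemma}

\begin{proof}
Clearly $t$ fixes $B$ pointwise. Let $A\subset B'$ be finite. For large $n$ there are homeomorphisms $s_n$, tending uniformly to the identity, with $s_n(A)\subset B_n$. The maps $s_n^{-1}t_ns_n$ are trivial rel $A$ and converge uniformly to $t$. A homeomorphism that fixes the finite set $A$ and is close enough to the identity is trivial rel $A$. Hence $t$ is trivial rel $A$, and Theorem~\ref{BCL} applies.
\end{proof}

A quasiconformal self-map of a hyperbolic domain $V$ is {\em ideally trivial} if one of its lifts to the universal cover $\D$ extends to the identity on $\partial\D$.

\begin{known}[Earle--McMullen {\cite[\S\S1--2]{EM}}; see also \cite{EMi}]\label{EM}
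Let $Q\subset\hC$ be closed, with at least three points, and let $V$ range over the components of $\hC\setminus Q$.
\begin{itemize}
\item[i)] If a quasiconformal homeomorphism of $\hC$ is trivial rel $Q$, then its restriction to each $V$ is ideally trivial.
\item[ii)] If $t_V:V\to V$ are ideally trivial and have uniformly bounded dilatation, then the map equal to $t_V$ on each $V$ and to the identity on $Q$ is a quasiconformal homeomorphism, and it is trivial rel $Q$.
\end{itemize}
\end{known}

\section{Teichm\"uller Space $T_f$}
\label{sec:teich}

For a closed set $B\supset\{0,1,\infty\}$ let $T(B)$ be the set of markings modulo $\sim_B$. If $B$ is finite, this is the classical Teichm\"uller space. We put $T_f=T(P)$ and
$$
d(\phi,\phi')=\inf\{\log K\;|\; h\phi\sim_P\phi'\text{ for some $K$-quasiconformal }h\}.
$$
This distance may be infinite. The points at finite distance from the identity form the Teichm\"uller space of the closed set $P$ studied in~\cite{EMi}.

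From now on $A$ denotes a finite set with $\{0,1,\infty\}\subset A\subset P$, and $\gamma$ denotes a simple closed curve in $\hC\setminus A$ with at least two points of $A$ on each side. The extremal length is
$$
\lambda_\phi(A,\gamma)=\sup_\rho\frac{L(\rho)^2}{\operatorname{area}(\rho)},
$$
where $\rho$ ranges over conformal Borel metrics of finite positive area, and $L(\rho)$ is the infimum of the $\rho$-lengths of curves freely homotopic to $\phi(\gamma)$ in $\hC\setminus\phi(A)$. Kerckhoff's formula~\cite{K1} states that, for $\#A\geq4$, the least dilatation of a quasiconformal map $h$ with $h\phi\sim_A\phi'$ equals
\begin{equation}\label{ker}
\sup_\gamma\frac{\lambda_{\phi'}(A,\gamma)}{\lambda_\phi(A,\gamma)}.
\end{equation}
The next lemma extends this formula to $T_f$. For quasiconformal markings, the approximation by finite subsets is due to Mitra~\cite{Mt}.

\begin{lemma}\label{dist}
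For markings $\phi,\phi'$ and $K\geq1$ the following are equivalent:
\begin{itemize}
\item[i)] $h\phi\sim_P\phi'$ for some $K$-quasiconformal $h$;
\item[ii)] $\lambda_{\phi'}(A,\gamma)\leq K\lambda_\phi(A,\gamma)$ for all $A$ and $\gamma$;
\item[iii)] $\lambda_{\phi'}(A,\gamma)\geq K^{-1}\lambda_\phi(A,\gamma)$ for all $A$ and $\gamma$.
\end{itemize}
In particular, the infimum defining $d$ is attained when it is finite.
\end{lemma}

\begin{proof}
Since i) is symmetric in $\phi$ and $\phi'$, it is enough to compare i) and ii). That i) implies ii) is the quasi-invariance of extremal length.

Assume ii), and take increasing finite sets $A_j$ with dense union in $P$. By (\ref{ker}) there are $K$-quasiconformal markings $h_j$ with $h_j\phi\sim_{A_j}\phi'$. (If $\#A_j=3$, take $h_j=\id$.) A subsequence converges to a $K$-quasiconformal marking $h$. Lemma~\ref{closure}, applied to $(\phi')^{-1}h_j\phi$, gives $h\phi\sim_P\phi'$.
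\end{proof}

\section{Induced Map $\sigma_f$}
\label{sec:sigma}

For each marking $\phi$ there is a unique complex structure on $X$ that makes $\phi f$ holomorphic. Unless the resulting surface is conformally a disk, the uniformization theorem gives a unique marking $\sigma\phi=\sigma_f\phi$ such that
$$
g_\phi=\phi f(\sigma\phi)^{-1}:X\to\hC
$$
is holomorphic. In that case we say that $\sigma\phi$ is {\em defined}. It is always defined if $X=\hC$.

\begin{lemma}\label{lift}
Let $B\supset S_f$ be closed, and assume that $B_1=Q_1(f,B)$ contains $0,1,\infty$. If $\sigma\phi$ is defined and $\phi'\sim_B\phi$, then $\sigma\phi'$ is defined, $\sigma\phi'\sim_{B_1}\sigma\phi$ and $g_{\phi'}=g_\phi$.
\end{lemma}

\begin{proof}
Write $\phi'=\phi t_1$, where $t_s$, $0\leq s\leq1$, is an isotopy rel $B$ with $t_0=\id$. Since $f:\hC\setminus B_1\to\hC\setminus B$ is a covering, there is an isotopy $k_s$ of $\hC\setminus B_1$ with $k_0=\id$ and $fk_s=t_sf$. Extend it by the identity on $B_1$.

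We check continuity at $x\in f^{-1}(B)$. This point has arbitrarily small neighborhoods $U$ that are components of $f^{-1}(V)$ for disks $V\ni f(x)$. The isotopy $t_s$ fixes $f(x)$. So for $y$ close to $x$ the whole path $s\mapsto t_s(f(y))$ lies in $V$, and therefore the path $s\mapsto k_s(y)$ lies in $U$.

Thus $k_s$ is a continuous family of bijections of $X$, and these are homeomorphisms by invariance of domain. An isotopy of $\C$ extends to $\hC$, so $k_1$ is trivial rel $B_1$. Finally $\phi'f=\phi fk_1=g_\phi(\sigma\phi)k_1$, and hence $\sigma\phi'=(\sigma\phi)k_1$.
\end{proof}

\begin{lemma}\label{qc}
If $\sigma\phi$ is defined and $h$ is a $K$-quasiconformal marking, then $\sigma(h\phi)$ is defined and equals $\tilde h\,\sigma\phi$ for a $K$-quasiconformal marking $\tilde h$.
\end{lemma}

\begin{proof}
Let $\tilde h$ be the marking with the same Beltrami coefficient as $hg_\phi$. Then $hg_\phi\tilde h^{-1}$ is holomorphic.
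\end{proof}

By these lemmas $\sigma$ acts on the part of $T_f$ where it is defined, and it does not increase $d$. If $\phi f=g\psi$ with $g$ holomorphic, then $\psi=\sigma\phi$. This gives

\begin{lemma}\label{fixed}
The map $f$ has a realization with marking $\phi$ if and only if $\sigma\phi$ is defined and $\sigma\phi\sim_P\phi$.
\end{lemma}

For markings $h$ and $t$ the definition also gives
\begin{equation}\label{change}
\sigma_{hfh^{-1}}(\phi h^{-1})=(\sigma_f\phi)h^{-1},\qquad \sigma_{ft}\,\phi=(\sigma_f\phi)t.
\end{equation}
So replacing $(f,P)$ by $(hfh^{-1},h(P))$ conjugates the action on $T_f$ by an isometry. Replacing $f$ by $ft$, with $t$ trivial rel $P$, does not change the action at all.

\section{Bounded Geometry}
\label{sec:bg}

In both of the following definitions $\phi_n=\sigma^n\phi_0$, and we require these markings to be defined for all $n\geq0$.

\begin{definition}[Extremal length version]
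The map $f$ has {\em bounded geometry} if there are a marking $\phi_0$ and a constant $0<a\leq1$ such that $\lambda_{\phi_n}(A,\gamma)\geq a\lambda_{\phi_0}(A,\gamma)$ for all $n$, $A$ and $\gamma$.
\end{definition}

\begin{definition}[Quasiconformal version]
The map $f$ has {\em bounded geometry} if there are a marking $\phi_0$ and a constant $K$ such that $d(\phi_0,\phi_n)\leq\log K$ for all $n$.
\end{definition}

By Lemma~\ref{dist} the two versions agree, with $K=1/a$.

We give two examples. In both, $g$ is a quadratic polynomial with a fixed Siegel disk $\Delta$ of multiplier $\omega$, in a coordinate for which $0,1\in P_g$. The set $g^{-1}(\Delta)$ has two components, $\Delta$ and $\Delta'$, and neither meets $P_g$.

\begin{example}\label{rot}
{\em A bounded orbit need not accumulate at a fixed point.} Let $f=g$ and $P=P_g\cup D$, where $D\subset\Delta$ is a closed invariant disk. Let $\phi_0$ be quasiconformal, with Beltrami coefficient equal on $D$, in the linearizing coordinate, to a constant $c\neq0$. The $\phi_n$ are uniformly quasiconformal, and their coefficients on $D$ are $c\,\omega^{-2n}$. Every limit of the $\phi_n$ has a non-zero constant coefficient on $D$. This coefficient is not invariant under $g$, so the limit is not fixed by $\sigma$.
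\end{example}

\begin{example}\label{twist}
{\em The positions of the marked points are not enough.} Let $R\subset\Delta$ be a closed annulus bounded by two invariant circles, and let $P=P_g\cup\partial R$. Let $\tau$ be a Dehn twist supported in $R$ that commutes with $g|_R$, and put $f=g\tau$. Then $\tau g=g\tau\tau'$, where $\tau'$ is supported in a closed disk in $\Delta'$ and so is trivial rel $P$. Hence $\sigma_f(\tau^n)\sim_P\tau^{n+1}$. If $\phi_0=\id$, then $\phi_n|_P=\id$ for every $n$, so the marked points never move.

Nevertheless $f$ has no realization. A realization with marking $\phi$ would map the annulus $\phi(R)$ conformally to itself, preserving each boundary curve, so it would be conjugate there to a rotation. Its lifts to the universal cover of $\phi(R)$ would have equal translation numbers on the two boundary lines. For $f|_R$ these numbers differ by one, and their difference is preserved by conjugation and by isotopy rel $\partial R$.
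\end{example}

\section{The Proof of Necessity}
\label{sec:nec}

\begin{theorem}[Necessity]\label{nec}
If $f$ is combinatorially equivalent to a holomorphic map, then it has bounded geometry. Any marking at finite distance from the marking of the realization can serve as $\phi_0$.
\end{theorem}

\begin{proof}
Let $\sigma\phi\sim_P\phi$ and $d(\phi,\phi_0)<\infty$. By Lemmas~\ref{lift} and~\ref{qc}, all the $\phi_n$ are defined and $d(\phi,\phi_n)\leq d(\phi,\phi_0)$. Hence $d(\phi_0,\phi_n)\leq2d(\phi,\phi_0)$.
\end{proof}

Taking $\phi_0=\phi_*=\phi$ and $C=1$ also proves necessity in Theorem~\ref{main2}.

\section{Sufficiency under Complete Invariance}
\label{sec:suff}

In this section we construct the fixed point when the marked set is completely invariant.

\begin{proposition}\label{inv}
Let $F$ be quasiregular, with a completely invariant marked set $Q$. Suppose that for every $n$ there is a $K$-quasiconformal marking $\Psi_n$ with $\Psi_n\sim_Q\Phi_n$, where $\Phi_n=\sigma_F^n(\id)$. Then there are a $K_*$-quasiconformal marking $\chi$ and a homeomorphism $t$, trivial rel $Q$, such that $\chi Ft\chi^{-1}$ is holomorphic. The constant $K_*$ depends only on $K$.
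\end{proposition}

We call a homeomorphism of $\partial\D$ {\em $K$-quasisymmetric} if it extends to a $K$-quasiconformal self-map of $\D$. We need the following two theorems.

\begin{known}[Hinkkanen~\cite{Hi}, Markovic~\cite{Ma}]\label{HM}
For every $K$ there is a $K_1$ with the following property. If $G$ is a group of $K$-quasisymmetric homeomorphisms of $\partial\D$, discrete or not, then there is a $K_1$-quasisymmetric $w$ such that $wGw^{-1}$ consists of M\"obius transformations.
\end{known}

\begin{known}[Douady--Earle~\cite{DE}]\label{DE}
Every $K$-quasisymmetric $w$ has a quasiconformal extension $\ex(w)$ to $\D$, with dilatation bounded in terms of $K$, such that $\ex(MwM')=M\ex(w)M'$ for all conformal automorphisms $M,M'$ of $\D$.
\end{known}

We will define a Beltrami coefficient $\nu$, first on $Q$ and then on $\Omega=\hC\setminus Q$.

\subsection{The structure on the marked set}
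\label{onQ}

For a Beltrami coefficient $\mu$, the pullback $F^*\mu$ is the coefficient of $hF$, where $h$ is quasiconformal with coefficient $\mu$. At almost every $z$ we have $F^*\mu(z)=I_z(\mu(F(z)))$. Here $I_z$ is an isometry of the hyperbolic distance $d_\D$ on $\D$, and it depends only on the derivative of $F$ at $z$.

Let $\mu_n$ be the coefficient of $\Phi_n$, so that $\mu_{n+1}=F^*\mu_n$. The quasiconformal maps $\Phi_n$ and $\Psi_n$ agree on $Q$, so their derivatives agree almost everywhere on $Q$. Thus $|\mu_n|\leq\kappa=(K-1)/(K+1)$ almost everywhere on $Q$. Preimages of null sets under $F$ are null. So there is a Borel set $Q'\subset Q\cap\C$, of full measure in $Q$ and with $F(Q')\subset Q'$, such that
$$
|\mu_n(z)|\leq\kappa,\qquad \mu_{n+1}(z)=I_z(\mu_n(F(z)))
$$
for all $z\in Q'$ and $n\geq 0$. For $z\in Q'$ and $c\in\D$ put
$$
r_z(c)=\limsup_{n\to\infty}d_\D(c,\mu_n(z))^2.
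$$
This function is continuous and proper in $c$. If $m$ is the hyperbolic midpoint of $c$ and $c'$, negative curvature gives
$$
r_z(m)\leq\tfrac12r_z(c)+\tfrac12r_z(c')-\tfrac14d_\D(c,c')^2.
$$
Hence $r_z$ has a unique minimum point, which we call $\nu(z)$.

Nearest point projection to the disk $\{|c|\leq\kappa\}$ does not increase $r_z$, so $|\nu(z)|\leq\kappa$. The function $\nu$ is measurable. Indeed, $\nu(z)$ lies in a given closed disk exactly when the infimum of $r_z$ over that disk equals its infimum over $\D$, and both infima can be taken over countable sets. Finally $r_z\circ I_z=r_{F(z)}$, and therefore
\begin{equation}\label{invQ}
\nu(z)=I_z(\nu(F(z))),\qquad z\in Q'.
\end{equation}

\subsection{Boundary values of the iterates}

By complete invariance, $F:\Omega\to\Omega$ is a covering. For each component $V$ of $\Omega$ and each $n\geq0$, the image $F^n(V)$ is a component and $F^n:V\to F^n(V)$ is a covering. Fix holomorphic universal coverings $\pi_V:\D\to V$, with deck groups $\Gamma_V$.

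The lifts of $F^n|_V$ are quasiconformal homeomorphisms of $\D$. Let $L_n(V)$ be the set of their boundary values. Thus $L_0(V)=\Gamma_V$, and $L_n(V)=\Gamma_{F^n(V)}\,\alpha$ for each $\alpha\in L_n(V)$.

\begin{lemma}\label{qs}
Every element of $L_n(V)$ is $K$-quasisymmetric.
\end{lemma}

\begin{proof}
The map $s=\Phi_n^{-1}\Psi_n$ is quasiconformal and trivial rel $Q$, so $s|_V$ is ideally trivial by Theorem~\ref{EM}. Hence the lifts of $F^ns|_V$ have the same boundary values as the lifts of $F^n|_V$. Now $F^ns=(F^n\Phi_n^{-1})\Psi_n$, and
$$
F^n\Phi_n^{-1}=g_{\Phi_0}g_{\Phi_1}\cdots g_{\Phi_{n-1}}
$$
is holomorphic on $\Phi_n(V)$. So the lifts of $F^ns|_V$ are $K$-quasiconformal.
\end{proof}

Call two components $U$ and $V$ {\em related} if $F^n(U)=F^m(V)$ for some $n,m\geq0$. This is an equivalence relation. For related $U$ and $V$ put
$$
\G(U,V)=\{\beta^{-1}\alpha\;|\;\alpha\in L_n(U),\ \beta\in L_m(V),\ F^n(U)=F^m(V)\}.
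$$
By Lemma~\ref{qs} the elements of this set are $K^2$-quasisymmetric, and their inverses lie in $\G(V,U)$. The next lemma shows that composing them does not make the constant worse.

\begin{lemma}\label{groupoid}
If $u\in\G(U,V)$ and $v\in\G(V,V')$, then $vu\in\G(U,V')$.
\end{lemma}

\begin{proof}
Write $u=\beta^{-1}\alpha$ and $v=\theta^{-1}\eta$, with $\alpha\in L_n(U)$, $\beta\in L_m(V)$, $\eta\in L_k(V)$ and $\theta\in L_l(V')$. Post-composing both $\alpha$ and $\beta$ with the same element of $L_1(F^m(V))$ raises $n$ and $m$ by one and does not change $u$. The same can be done for $v$, so we may assume $m=k$. Then $\eta\beta^{-1}\in\Gamma_{F^m(V)}$, and hence $\eta\beta^{-1}\alpha\in L_n(U)$. Since $F^n(U)=F^l(V')$, we get $vu=\theta^{-1}(\eta\beta^{-1}\alpha)\in\G(U,V')$.
\end{proof}

\subsection{The structure on the complement}

Choose one component $U$ in each equivalence class. By Lemma~\ref{groupoid}, $\G(U,U)$ is a group of $K^2$-quasisymmetric maps. Let $w$ be the conjugacy given by Theorem~\ref{HM}. For each $V$ related to $U$ choose $u_V\in\G(V,U)$, and put
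$$
w_V=wu_V,\qquad W_V=\ex(w_V).
$$
All the maps $W_V$ are $K_2$-quasiconformal, where $K_2$ depends only on $K$. If $u\in\G(V,V')$, then $u_{V'}uu_V^{-1}\in\G(U,U)$. Consequently
\begin{equation}\label{mob}
w_{V'}uw_V^{-1}\ \text{is a M\"obius transformation for all }u\in\G(V,V').
\end{equation}
This applies in particular to $\zeta\in\Gamma_V\subset\G(V,V)$. By Theorem~\ref{DE},
\begin{equation}\label{equi}
W_V\zeta=(w_V\zeta w_V^{-1})W_V,\qquad\zeta\in\Gamma_V.
\end{equation}
So the Beltrami coefficient of $W_V$ is invariant under $\Gamma_V$ and descends to $V$. This defines $\nu$ on $\Omega$.

\begin{proof}[Proof of Proposition~\ref{inv}]
Let $V$ be a component of $\Omega$ and let $V'=F(V)$. Let $\tilde F$ be a lift of $F|_V$, with boundary value $\alpha$. Since $\alpha\in\G(V,V')$, the map $M=w_{V'}\alpha w_V^{-1}$ is a M\"obius transformation by (\ref{mob}). Put
$$
H=W_{V'}^{-1}MW_V.
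$$
This is a $K_2^2$-quasiconformal self-map of $\D$, and its boundary value is again $\alpha$.

Let $\zeta\in\Gamma_V$, and define $\zeta'\in\Gamma_{V'}$ by $\tilde F\zeta=\zeta'\tilde F$. Then $\alpha\zeta=\zeta'\alpha$, so $M$ conjugates $w_V\zeta w_V^{-1}$ to $w_{V'}\zeta'w_{V'}^{-1}$. By (\ref{equi}) we get $H\zeta=\zeta'H$. Hence $\tilde F^{-1}H$ commutes with $\Gamma_V$, and it is the identity on $\partial\D$. It descends to an ideally trivial map $t_V:V\to V$, whose dilatation is bounded independently of $V$.

By Theorem~\ref{EM}, the $t_V$ together with the identity on $Q$ define a quasiconformal homeomorphism $t$ that is trivial rel $Q$. We claim that $(Ft)^*\nu=\nu$. On $V$ the map $Ft$ lifts to $H$, and $W_{V'}H=MW_V$ has the same coefficient as $W_V$. This proves the claim on $\Omega$. On $Q$ the maps $Ft$ and $F$ agree, so their derivatives agree almost everywhere there, and the claim follows from (\ref{invQ}).

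Let $\chi$ be the quasiconformal marking with coefficient $\nu$. Its dilatation is at most $K_*=\max(K,K_2)$. The quasiregular map $\chi Ft\chi^{-1}$ has Beltrami coefficient zero, so it is holomorphic.
\end{proof}

\section{Compactness}
\label{sec:comp}

Bounded geometry rel $P$ gives no direct control rel $Q(f,P)$. We gain this control by passing to a limit of conjugates of $f$. The point is that an isotopy rel $P$, lifted $N$ times, is an isotopy rel $Q_N(f,P)$, while lifting by holomorphic maps does not increase dilatation.

\begin{proposition}\label{limit}
Let $f$ be $K$-quasiregular with marked set $P$, and let $\phi_n=\sigma^n(\id)$. Suppose that for every $n$ there is a $K$-quasiconformal marking $\psi_n\sim_P\phi_n$. Then every subsequence of
$$
f_N=\phi_Nf\phi_N^{-1}
$$
has a further subsequence that converges locally uniformly on $X$ to a map $F$ with the following properties.
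\begin{itemize}
\item[i)] $F=\psi fk\psi^{-1}$, where $\psi$ is a $K$-quasiconformal marking and $k$ is quasiconformal and trivial rel $P$. In particular, $F$ is quasiregular with marked set $\psi(P)$.
\item[ii)] Let $Q=Q(F,\psi(P))$. For every $n$ there is a $K$-quasiconformal marking $\Psi_n\sim_Q\sigma_F^n(\id)$.
\end{itemize}
\end{proposition}

\begin{proof}
i) The marking $\phi_1$ is $K$-quasiconformal. By Lemma~\ref{qc}, $\phi_{N+1}\phi_N^{-1}$ is $K$-quasiconformal and $\sigma\psi_N$ is $K^2$-quasiconformal. By Lemma~\ref{lift}, $\sigma\psi_N\sim_P\phi_{N+1}$ and $g_{\psi_N}=g_{\phi_N}$. Therefore the marking
$$
k_N=(\sigma\psi_N)^{-1}\phi_{N+1}\phi_N^{-1}\psi_N
$$
is $K^4$-quasiconformal and trivial rel $P$, and
$$
f_N=g_{\psi_N}\phi_{N+1}\phi_N^{-1}=\psi_Nfk_N\psi_N^{-1}.
$$
Pass to a subsequence along which $\psi_N\to\psi$ and $k_N\to k$. By Lemma~\ref{closure}, $k$ is trivial rel $P$, and $f_N\to F=\psi fk\psi^{-1}$. All limits below are taken along this subsequence.

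ii) Put
$$
Q_j=Q_j(F,\psi(P)),\qquad Q_j^N=Q_j(f_N,\psi_N(P))=\phi_N(Q_j(f,P)).
$$
We first show, by induction on $j$, that each $x\in Q_j$ is a limit of points $x_N\in Q_j^N$. This is clear if $j=0$ or $x\in E$. Suppose $F(x)\in Q_j$, and take $y_N\in Q^N_j$ with $y_N\to F(x)$. Then $\psi_N^{-1}(y_N)\to f(z)$, where $z=k\psi^{-1}(x)$. Since $f$ is open, for large $N$ there are points $z_N\to z$ with $f(z_N)=\psi_N^{-1}(y_N)$. The points $x_N=\psi_Nk_N^{-1}(z_N)$ tend to $x$ and satisfy $f_N(x_N)=y_N$. This completes the induction.

Next, by (\ref{change}),
$$
\Phi^N_n:=\sigma_{f_N}^n(\id)=\phi_{N+n}\phi_N^{-1},
$$
and this marking is $K^n$-quasiconformal. We claim that for each $n$ it converges to $\Phi_n=\sigma_F^n(\id)$. Suppose this holds for $n$, and let $\Phi$ be any limit of the $\Phi^N_{n+1}$. The map $\Phi_nF\Phi^{-1}$ is a locally uniform limit of the holomorphic maps $\Phi_n^Nf_N(\Phi^N_{n+1})^{-1}$, so it is holomorphic. Thus $\Phi=\Phi_{n+1}$, which proves the claim.

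Now fix $n$, and put
$$
\Psi_n^N=(\sigma^N\psi_n)\phi_N^{-1}.
$$
Since $\phi_N=\sigma^N(\id)$, Lemma~\ref{qc} applied $N$ times shows that $\Psi^N_n$ is $K$-quasiconformal. Since $\psi_n\sim_P\phi_n$, Lemma~\ref{lift} applied $N$ times shows that $\sigma^N\psi_n$ is equivalent to $\phi_{N+n}$ rel $Q_N(f,P)$. In other words, $(\Phi_n^N)^{-1}\Psi_n^N$ is trivial rel $Q_N^N$.

Let $\Psi_n$ be a subsequential limit of the $\Psi_n^N$. It is $K$-quasiconformal. For $N\geq j$ we have $Q_N^N\supset Q_j^N$, so every point of $\bigcup_jQ_j$ is a limit of points of $Q_N^N$. By Lemma~\ref{closure}, $\Phi_n^{-1}\Psi_n$ is trivial rel $Q$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main1}]
Suppose (\ref{bg}) holds, with $a\leq1$, and let $K=1/a$. By (\ref{change}) we may conjugate $f$ so that $\phi_0=\id$. By Lemma~\ref{dist} there are $K$-quasiconformal markings $\psi_n\sim_P\phi_n$. Replace $f$ by
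$$
f\phi_1^{-1}\psi_1=g_{\id}\,\psi_1.
$$
This map is $K$-quasiregular, and by (\ref{change}) it induces the same action on $T_f$. So the hypotheses of Proposition~\ref{limit} hold.

Let $F=\psi fk\psi^{-1}$ and $Q$ be given by that proposition. By Lemma~\ref{complete} we can apply Proposition~\ref{inv}, and we obtain a holomorphic map $g=\chi Ft\chi^{-1}$. Then
$$
(\chi\psi)f=g\,(\chi\psi)(\psi^{-1}t^{-1}\psi)k^{-1}.
$$
The map $k$ is trivial rel $P$. So is $\psi^{-1}t^{-1}\psi$, because $Q\supset\psi(P)$. Hence $g$ is a realization with marking $\chi\psi$, and
$$
d(\phi_0,\chi\psi)\leq\log(KK_*)=:R(a).\qedhere
$$
\end{proof}

\begin{remark}
The proof says something about the sequence $f_N$ of~\cite{Mi} even when it does not converge. Under the hypotheses of Proposition~\ref{limit}, every limit $F$ satisfies $\chi F=g\chi$ on $Q\cap X$. By Montel's theorem $\chi(Q)$ contains the Julia set of $g$. So every limit map is quasiconformally conjugate to a realization of $f$ on the Julia set of that realization.
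\end{remark}

\section{Uniqueness}
\label{sec:uniq}

We prove the last statement of Theorem~\ref{main1}. This is the pullback argument; for rational maps see~\cite[Appendix A]{Mc}.

Let $g=g_\phi$ and $g'=g_{\phi'}$ be realizations, and let $h_0\phi\sim_P\phi'$ with $h_0$ quasiconformal. The set $\phi(P)$ is a marked set for $g$. Put $Q_n=Q_n(g,\phi(P))$, $Q=Q(g,\phi(P))$ and $h_n=\sigma_g^nh_0$. The $h_n$ are uniformly quasiconformal.

We have $\sigma_f(h_0\phi)=h_1\sigma_f\phi$. So Lemma~\ref{lift} gives $h_0g=g'h_1$ and
$$
h_1\phi\sim_Ph_1\sigma_f\phi\sim_P\sigma_f\phi'\sim_P\phi'\sim_Ph_0\phi.
$$
Thus $h_1\sim_{Q_0}h_0$. Applying Lemma~\ref{lift} to $g$ repeatedly, we get
$$
h_ng=g'h_{n+1},\qquad h_{n+1}\sim_{Q_n}h_n.
$$
Along a subsequence $h_n\to h$ and $h_{n+1}\to h'$. Then $hg=g'h'$, and $h\sim_Qh'$ by Lemma~\ref{closure}.

Let $V$ be a component of $\hC\setminus Q$. By Theorem~\ref{EM}, the lifts of $h|_V$ and of $h'|_V$ to the universal covers of $V$ and $h(V)=h'(V)$ have the same boundary values. By Theorem~\ref{DE}, the extensions of these boundary values descend to one quasiconformal map $H_V:V\to h(V)$, with dilatation bounded independently of $V$. The maps $h^{-1}H_V$ are ideally trivial. So by Theorem~\ref{EM} the map $H$, equal to $H_V$ on each $V$ and to $h$ on $Q$, is a quasiconformal homeomorphism.

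On $Q\cap X$ we have $Hg=hg=g'h'=g'H$. The maps $g|_V$ and $g'|_{h(V)}$ are holomorphic coverings, so their lifts are M\"obius transformations. Taking boundary values of lifts in $hg=g'h'$ and using Theorem~\ref{DE}, we get $Hg=g'H$ on $V$ as well. Thus $H$ conjugates $g$ to $g'$. This completes the proof of Theorem~\ref{main1}.\qed

\section{Two Criteria for Bounded Geometry}
\label{sec:last}

\subsection{The proof of Theorem~\ref{main2}}

Necessity was shown in \S\ref{sec:nec}. For sufficiency we construct a new initial marking whose orbit is bounded.

Choose finite sets $A_1\subset A_2\subset\cdots$ with dense union in $P$ such that
$$
S_f\cup\{0,1,\infty\}\subset A_1,\qquad f(A_j\cap X)\subset A_{j+1}.
$$
Every marking is equivalent rel $A_2$ to $h\phi_0$ for some quasiconformal $h$. By Lemmas~\ref{lift} and~\ref{qc}, $\sigma$ is therefore defined on all markings, and it induces continuous maps $\sigma_j:T(A_{j+1})\to T(A_j)$.

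Fix $j$, and choose finitely many curves that fill $\hC\setminus A_j$. By hypothesis their extremal lengths are bounded along the sequence $\phi_n$, and hence so are their hyperbolic lengths. The total hyperbolic length of a filling system is a proper function on $T(A_j)$ (see~\cite{K2}). So the classes of the $\phi_n$ lie in a compact subset of $T(A_j)$. This is also true if $\#A_j=3$, when $T(A_j)$ is a point.

By a diagonal argument there are $N_i\to\infty$ such that, for all $s\geq0$ and all $j$, the class of $\phi_{N_i+s}$ converges to a point $\tau_{s,j}\in T(A_j)$. By continuity, $\tau_{s,j+1}$ projects to $\tau_{s,j}$ when the extra points are forgotten, and
$$
\sigma_j(\tau_{s,j+1})=\tau_{s+1,j}.
$$
Extremal length is continuous on $T(A_j)$. So the hypothesis and (\ref{ker}) show that $\tau_{s,j}$ is the class of $h_{s,j}\phi_*$ for a $C$-quasiconformal marking $h_{s,j}$.

Let $h_s$ be a subsequential limit of $h_{s,j}$ as $j\to\infty$, and put $\chi_s=h_s\phi_*$. By Lemma~\ref{closure}, $\chi_s$ represents $\tau_{s,j}$ for every $j$. Hence $\sigma\chi_s\sim_{A_j}\chi_{s+1}$ for every $j$, and Theorem~\ref{BCL} gives $\sigma\chi_s\sim_P\chi_{s+1}$. It follows that
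$$
d(\chi_0,\sigma^s\chi_0)=d(\chi_0,\chi_s)\leq2\log C,\qquad s\geq0.
$$
So $f$ has bounded geometry, and Theorem~\ref{main1} applies.\qed

\subsection{The proof of Theorem~\ref{main3}}

Take $\phi_0=\id$. Then $\phi_n$ is quasiconformal, and its dilatation is $K_n(z)$ almost everywhere. Fix $A$ and $\gamma$. By the Jenkins--Strebel theorem~\cite{St}, there is a holomorphic quadratic differential $q(z)\,dz^2$ on $\hC\setminus A$, with $\int|q|=1$, whose closed horizontal trajectories sweep out one flat cylinder of full measure homotopic to $\gamma$. The circumference $c$ and the height $b$ of this cylinder satisfy $cb=1$ and $c/b=\lambda_{\id}(A,\gamma)$.

Let $\rho$ be a conformal metric on $\hC\setminus\phi_n(A)$. The image under $\phi_n$ of almost every trajectory has $\rho$-length at least $L(\rho)$. Integrating over the height and using the Cauchy--Schwarz inequality, we get
$$
b^2L(\rho)^2\leq\operatorname{area}(\rho)\int_\C K_n|q|.
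$$
Since $b^{-2}=c/b$, this gives
\begin{equation}\label{la}
\lambda_{\phi_n}(A,\gamma)\leq\lambda_{\id}(A,\gamma)\int_\C K_n|q|.
\end{equation}

The part of the integral over $P$ is at most $M\int_P|q|$. For $z\notin P$ the function $|q|$ is subharmonic on $D(z,\delta(z))$, so
$$
|q(z)|\leq\frac{16}{\pi\delta(z)^2}\int_{D(z,\delta(z)/4)}|q|.
$$
If $|w-z|<\delta(z)/4$, then $\frac34\delta(z)<\delta(w)<\frac54\delta(z)$. Hence $z\in D(w,\delta(w)/3)$ and $16/\delta(z)^2<25/\delta(w)^2$. Writing $dm$ for Lebesgue measure, Fubini's theorem gives
\begin{align*}
\int_{\C\setminus P}K_n|q|&\leq\int_{\C\setminus P}|q(w)|\,\frac{25}{\pi\delta(w)^2}\Big(\int_{D(w,\delta(w)/3)}K_n\Big)\,dm(w)\\
&\leq\frac{25M}{9}\int_{\C\setminus P}|q|.
\end{align*}
So the integral in (\ref{la}) is at most $3M$. By Lemma~\ref{dist}, $d(\id,\phi_n)\leq\log(3M)$ for all $n$.

Theorem~\ref{main1} now gives a realization whose marking $\phi$ is at finite distance from the identity. By Lemma~\ref{lift} we may take $\phi$ to be quasiconformal, and then $\sigma\phi$ is quasiconformal by Lemma~\ref{qc}. This completes the proof of Theorem~\ref{main3}.\qed

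\end{document}
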